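\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\e}{\epsilon}
\newcommand{\net}{\widehat{\Gamma}}
\newcommand{\tc}{\widehat{t}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\title{Vacant nets: A short proof of the phase transition\\ on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vacant net of a random walk consists of the edges which the walk has not yet
crossed. Cooper and Frieze found the time at which the vacant net of a random
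$r$-regular graph loses its giant component, and described its components before,
near and after that time.

We give a short proof of their theorem. It rests on one elementary estimate, for the
probability that the walk avoids a fixed set of half-edges. Because this probability
is averaged over the graph, the estimate has no exceptional vertices, and it gives
both the mean and the variance of the degree statistics of the net. The error is small
enough for the whole critical window. The same proof gives the threshold for the
vacant net of a non-backtracking walk.
\end{abstract}

\section{Introduction}

Fix $r\ge3$, and let $G$ be a uniformly random simple $r$-regular graph on $V=[n]$,
where $rn$ is even. Let $X(0),X(1),\ldots$ be a simple random walk on $G$ from a fixed
vertex. {\em Step} $i$ is the move from $X(i-1)$ to $X(i)$. The {\em vacant net}
$\net(t)$ is the graph on $V$ formed by the edges not crossed in steps $1,\ldots,t$,
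and $C_1(t)$ denotes its largest component.

The analogous object for vertices, the {\em vacant set}, was studied first. Its phase
transition on $G$ is due to \v{C}ern\'y, Teixeira and Windisch \cite{CTW} and to Cooper
and Frieze \cite{CFset}, and its critical window was determined by \v{C}ern\'y and
Teixeira \cite{CT}. Cooper and Frieze \cite{CFnet} then found the threshold for the
vacant net, and compared it with the thresholds of two modified walks.

Most of the work in \cite{CFnet} lies in estimating the probability that a few given
edges remain uncrossed. The edges are subdivided, and the new vertices are contracted
to one. The first visit time lemma \cite{CFgiant}, proved by complex analysis, is then
applied in the modified graph. This requires the expected number of returns to the
contracted vertex, which is computed away from short cycles. A further calculation of
the same kind controls correlations.

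Other approaches are known when the target is a set of vertices. The estimates in
\cite{CT} use potential theory. Manzo, Quattropani and Scoppola \cite{MQS} prove the
first visit time lemma using quasi-stationary distributions. The closest recent result
is that of Hartung and Klippel \cite{HK}, who treat any bounded vertex set. They use
the quasi-stationary distribution and the inverse of a truncated Green matrix, which
they compare with that of the tree away from short cycles. The proof below uses none
of these tools, and never modifies the graph.

\medskip
\noindent{\bf Notation.}
Limits are taken as $n\to\infty$, and $n$ is assumed to be large. We write w.h.p.\ for
``with probability $1-o(1)$'', where the probability is over both the graph and the
walk. Implied constants may depend on $r$ and on other fixed parameters. The size of a
component is its number of vertices.

\subsection{Simple random walk: Structure of the vacant net}

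We prove the main theorem of \cite{CFnet} (Theorem 2 there) in the following form.

\begin{theorem}\label{main}
Let $\tc=\theta^*n$, where
\[
\theta^*=\frac{r(r^2-2r+2)}{2(r-2)^2}\log(r-1).
\]
For every $\e\in(0,1)$ and $c>0$ there is a constant $C$ such that the following hold.
\begin{enumerate}[(i)]
\item W.h.p., for all $t\le(1-\e)\tc$, one component of $\net(t)$ has size at least
$n/C$ and every other component has size at most $C\log n$.
\item W.h.p., for all $t\ge(1+\e)\tc$, we have $|C_1(t)|\le C\log n$.
\item With probability at least $1-\e$, for all $t$ with $|t-\tc|\le cn^{2/3}$, we have
\[
n^{2/3}/C\le|C_1(t)|\le Cn^{2/3}.
\]
\end{enumerate}
\end{theorem}

Part (iii) is stated in \cite{CFnet} for some $c>0$. Here $c$ is arbitrary, and each
part holds simultaneously for all $t$ in its range.

\subsection{Outline of the proof}

We keep two ideas of Cooper and Frieze. Given the walk, the unused half-edges are
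paired uniformly at random. The Molloy--Reed criterion \cite{MR} then depends only on
the number of unused half-edges and the number of pairs of them at a common vertex.

The simplification is in how these numbers are found (Lemma \ref{avoid}). On a rapidly
mixing graph, the probability $q(t)$ of avoiding a set $F$ of half-edges for $t$ steps
satisfies $q(t+1)\approx(1-a)q(t)$. Here $a$ is the probability that a walk of
polylogarithmic length uses $F$ in its first step and in no other. So short a walk
rarely closes a cycle or meets a second vertex of $F$, and hence $a$ can be read off
from the infinite tree. The answer is additive over the vertices of $F$, which gives
the variance bound with no further work.

The ingredients of this recursion are familiar in ergodic theory. For the
stationarity identity \eqref{a}, see Haydn, Lacroix and Vaienti \cite{HLV}. For the
device of ignoring a block of steps to gain independence, see Galves and Schmitt
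\cite{GS} and Abadi and Saussol \cite{AS}. Comparing a short walk on a random pairing
with a walk on a tree is also standard.

Beyond textbook facts, the proof of Theorem \ref{main} quotes two results, both also
used in \cite{CFnet}. They are Friedman's eigenvalue bound and, for part (iii) only, a
theorem of Hatami and Molloy on graphs with given degrees.

\section{Graph properties}\label{props}

We use the configuration model \cite{B}. Each vertex $v$ owns a set $S_v$ of $r$
{\em points}, or half-edges. A uniformly random pairing of the $rn$ points defines a
multigraph $G$. It is simple with probability bounded away from zero. Conditioned on
being simple it is uniformly distributed, and this last fact holds for any prescribed
degree sequence.

At each step the walk picks a uniform point of its current vertex and moves to the
owner of that point's mate. The step {\em uses} both points. A point is {\em red at
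$t$} if none of the steps $1,\ldots,t$ uses it. The model is invariant under
relabelling the vertices, so we may take $X(0)$ to be uniform and independent of the
pairing. The walk is then stationary. Write $\Pr_0$ for the joint law of the pairing
and the walk, and $\Pr_G$ for the law of the walk given the pairing.

Friedman's theorem \cite{F} (see also \cite{Bor}) states that, for fixed $\eta>0$,
w.h.p.\ every adjacency eigenvalue of a uniform simple $r$-regular graph, other than
the largest, has modulus at most $2\sqrt{r-1}+\eta$. Let $\cG$ be the event that $G$
is simple and that all but the largest eigenvalue of its transition matrix $P$ have
modulus at most $29/30$. Since $2\sqrt{r-1}/r<29/30$, it suffices to prove Theorem
\ref{main} under the law $\Pr=\Pr_0(\,\cdot\mid\cG)$. We write $\E$ and $\Var$ for
mean and variance under this law. For any event $\cA$,
\begin{equation}\label{transfer}
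\Pr(\cA)=O\bigl(\Pr_0(\cA\cap\cG)\bigr).
\end{equation}

Put $T=\lceil\log^3n\rceil$. On $\cG$, the spectral decomposition of the symmetric
matrix $P$ gives $|P^T(u,v)-1/n|\le(29/30)^T\le n^{-2}$ for all $u,v$. Hence, if $\cA$
depends only on steps $1,\ldots,i$ and $\cA'$ only on steps after step $i+T$, the
Markov property gives
\begin{equation}\label{mix}
\Pr_G(\cA\cap\cA')=(1+O(1/n))\,\Pr_G(\cA)\,\Pr_G(\cA').
\end{equation}

\section{Unvisit probabilities}

\subsection{Escape probabilities on the tree}

Mark $s$ of the edges at the root of the infinite $r$-regular tree. A walk which has
just crossed a marked edge {\em escapes} if it never crosses a marked edge again. If
the crossing led away from the root then, by gambler's ruin, the escape probability is
$\rho=(r-2)/(r-1)$. If it led to the root, the escape probability $\sigma_s$ satisfies
\[
\sigma_s=\frac{r-s}{r}\bigl(\rho+(1-\rho)\sigma_s\bigr),
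\qquad\text{so}\qquad
\sigma_s=\frac{(r-s)(r-2)}{r(r-2)+s}.
\]
For $0\le s\le r$ define
\[
\alpha_s=\frac sr(\rho+\sigma_s).
\]
As $\sigma_1=\rho$, we have
\begin{equation}\label{diff}
\alpha_2-\alpha_1=\frac{2\sigma_2}{r}=\frac{2(r-2)^2}{r(r^2-2r+2)}
=\frac{\log(r-1)}{\theta^*}.
\end{equation}

\subsection{Avoiding a set of points}

For a set $F$ of points, let $\alpha(F)=\sum_{v\in V}\alpha_{|F\cap S_v|}$.

\begin{lemma}\label{avoid}
Fix $K>0$. Uniformly over sets $F$ of at most $2r$ points and over $0\le t\le Kn$,
\[
\Pr(\text{all points of $F$ are red at $t$})=e^{-\alpha(F)t/n}+O(T^2/n).
\]
\end{lemma}

\begin{proof}
Fix a pairing in $\cG$. Let $H_i$ be the event that step $i$ uses a point of $F$, so
that $\Pr_G(H_i)\le2|F|/(rn)\le4/n$. Let $q(j)$ be the $\Pr_G$-probability that none of
$H_1,\ldots,H_j$ occurs, and put $a=q(T)-q(T+1)$. By stationarity, $q(T)$ is also the
probability that none of $H_2,\ldots,H_{T+1}$ occurs. Therefore
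\begin{equation}\label{a}
a=\Pr_G(\cE),\qquad\text{where}\quad\cE=H_1\setminus(H_2\cup\cdots\cup H_{T+1}).
\end{equation}
In particular $0\le a\le4/n$.

\medskip
\noindent{\em The recursion.}
Let $j\ge2T$. The difference $q(j)-q(j+1)$ is the probability that $F$ is first used
at step $j+1$. Drop the requirement that $F$ be avoided at the $T$ steps $i$ with
$j-2T<i\le j-T$. This adds at most $\sum_i\Pr_G(H_i\cap H_{j+1})$ to the probability,
which is $O(T/n^2)$ by \eqref{mix}. Two requirements remain. The first is that steps
$1,\ldots,j-2T$ avoid $F$, which has probability $q(j-2T)$. The second is that steps
$j-T+1,\ldots,j$ avoid $F$ and step $j+1$ uses it, which has probability
$q(T)-q(T+1)=a$. Applying \eqref{mix} to these two events gives
\[
q(j)-q(j+1)=a\,q(j-2T)+O(T/n^2)=a\,q(j)+O(T/n^2),
\]
where the last equality holds because $0\le q(j-2T)-q(j)\le8T/n$. For $j\le2T$, both
$q(j)$ and $(1-a)^j$ equal $1-O(T/n)$. Iterating the recursion at most $Kn$ times, we
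obtain
\begin{equation}\label{geom}
q(t)=(1-a)^t+O(T/n).
\end{equation}

\medskip
\noindent{\em The rate.}
We next show that
\begin{equation}\label{rate}
\E\,|a-\alpha(F)/n|=O(T^2/n^2).
\end{equation}
The event $H_1$ is the union of $2|F|$ events $D$, each of the form ``step 1 departs
through $x$'' or ``step 1 arrives through $x$'', with $x\in F$. For every pairing, each
$D$ has probability exactly $1/(rn)$.

Suppose that $D$ occurs, and let $v$ be the owner of its point $x$. Lift the walk to
the universal cover of $G$, where it is a simple random walk on the $r$-regular tree.
Take as root the end of the first lifted step which lies over $v$, and mark the edges
at the root which correspond to $F\cap S_v$. Let $\cE_D$ be the event that $D$ occurs
and the lifted walk escapes after step 1. By the definition of $\alpha_s$,
\[
\sum_D\Pr_G(\cE_D)=\alpha(F)/n.
\]

To compare this with \eqref{a} we exclude two kinds of event. Let $\cB$ be the event
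that the subgraph traced by steps $1,\ldots,T+1$ is not a tree, or contains two
distinct vertices which own points of $F$. Let $\cL_D$ be the event that $D$ occurs and
the lifted walk is at the root at some time after $T$.

On $D\setminus\cB$, none of the other $2|F|-1$ events occurs, and the traced tree lifts
isomorphically. So a step $i\le T+1$ uses $F$ exactly when its lift crosses a marked
edge. If $\cL_D$ also fails, no later step crosses a marked edge, and so $\cE$ holds if
and only if $\cE_D$ does. It follows that
$|1_{\cE}-\sum_D1_{\cE_D}|\le\sum_D(1_{D\cap\cB}+1_{\cL_D})$, and hence
\begin{equation}\label{compare}
|a-\alpha(F)/n|\le\sum_D\bigl(\Pr_G(D\cap\cB)+\Pr_G(\cL_D)\bigr).
\end{equation}

Each step after the first takes the lifted walk away from the root with conditional
probability at least $2/3$. By the Azuma--Hoeffding inequality, it is at the root at
time $i$ with probability $e^{-\Omega(i)}$. Thus
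$\Pr_G(\cL_D)\le e^{-\Omega(T)}=O(n^{-2})$.

For $\cB$ we work under $\Pr_0(\,\cdot\mid D)$, where the pairing is still uniform.
Reveal the mate of $x$, and then reveal further mates only when the walk needs them.
For $\cB$ to occur, one of these at most $T+1$ mates must belong to a vertex already
visited or to a vertex owning a point of $F$. Each mate is uniform among at least
$rn-2T-1$ points, of which $O(T)$ are of this kind. So $\Pr_0(\cB\mid D)=O(T^2/n)$, and
\eqref{transfer} gives $\Pr(D\cap\cB)=O(T^2/n^2)$. Taking expectations in
\eqref{compare} proves \eqref{rate}.

\medskip
Finally,
\[
|(1-a)^t-e^{-\alpha(F)t/n}|\le t\,|1-a-e^{-\alpha(F)/n}|
\le t\,|a-\alpha(F)/n|+O(1/n).
\]
The lemma follows on taking expectations in \eqref{geom} and using \eqref{rate}.
\end{proof}

\section{Simple random walk. Proof of Theorem \ref{main}}

\subsection{Degree sequence of the vacant net}

The degree $d_v(t)$ of $v$ in $\net(t)$ is the number of points of $S_v$ which are red
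at $t$. For $1\le s\le r$ put
\[
M_s(t)=\sum_{v\in V}\binom{d_v(t)}{s},\qquad
\mu_s(\theta)=\binom rs e^{-\alpha_s\theta}.
\]

\begin{lemma}\label{degrees}
Fix $K>0$ and $1\le s\le r$.
\begin{enumerate}[(i)]
\item For each $t=t(n)\le Kn$, w.h.p.\ $|M_s(t)-n\mu_s(t/n)|\le n^{3/5}$.
\item For each fixed $\delta>0$, w.h.p.\ $|M_s(t)-n\mu_s(t/n)|\le\delta n$ for all
$t\le Kn$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M_s(t)$ as a sum of indicators that $F$ is entirely red at $t$, where $F$ ranges
over the $s$-subsets of the sets $S_v$. Lemma \ref{avoid} gives
$\E M_s(t)=n\mu_s(t/n)+O(T^2)$. If $F$ and $F'$ belong to different vertices, then
$\alpha(F\cup F')=\alpha(F)+\alpha(F')$, so by the same lemma their indicators have
covariance $O(T^2/n)$. Only $O(n)$ pairs $F,F'$ belong to a common vertex. Thus
$\Var\,M_s(t)=O(nT^2)$, and Chebyshev's inequality gives (i).

Both $M_s$ and $\mu_s$ are non-increasing, and $\mu_s$ is Lipschitz. So (ii) follows by
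applying (i) at a sufficiently large constant number of evenly spaced times.
\end{proof}

For a degree sequence $\bd=(d_v)$, let $Q(\bd)=\sum_vd_v(d_v-2)$. For the degree
sequence of $\net(t)$ this is $Q(t)=2M_2(t)-M_1(t)$. By Lemma \ref{degrees} it is
approximated by $nf(t/n)$, where
\[
f(\theta)=2\mu_2(\theta)-\mu_1(\theta)
=re^{-\alpha_1\theta}\bigl((r-1)e^{-(\alpha_2-\alpha_1)\theta}-1\bigr).
\]
By \eqref{diff}, $f$ is positive on $[0,\theta^*)$, zero at $\theta^*$, and negative
on $(\theta^*,\infty)$.

\subsection{Uniformity}

The {\em history} at time $t$ is the list of the departure and arrival points of steps
$1,\ldots,t$. It determines which points are red. The following observation is from
\cite{CFset,CFnet}.

\begin{lemma}\label{uniform}
Under $\Pr_0$, given the history at time $t$, the red points are paired uniformly at
random.
\end{lemma}

\begin{proof}
The probability of a history, given the pairing, is $n^{-1}r^{-t}$ if the pairing
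contains all the pairs in the history, and zero otherwise. By Bayes' rule, all pairings
which contain these pairs are equally likely.
\end{proof}

\subsection{Applying the Molloy--Reed condition}

In the next two statements, $\bd\in\{0,\ldots,r\}^n$ has even sum. The first is the
bounded degree case of the theorem of Molloy and Reed \cite{MR}. We include the usual
exploration argument, because its error bound lets us treat all times at once.

\begin{lemma}\label{MR}
For each $\delta>0$ there is $C=C(r,\delta)$ such that, with probability
$1-O(n^{-2})$ uniformly in $\bd$, the multigraph of a uniform pairing with degrees
$\bd$ has the following properties.
\begin{enumerate}[(a)]
\item If $Q(\bd)\le-\delta n$, every component has size at most $C\log n$.
\item If $Q(\bd)\ge\delta n$, one component has size at least $n/C$ and every other
component has size at most $C\log n$.
\end{enumerate}
\end{lemma}

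\begin{proof}
Assume that $|Q(\bd)|\ge\delta n$, so that there are at least $\delta n/(2r)$ pairs. We
reveal one pair at each stage. Call a point {\em open} if its vertex has been reached
and its mate has not been revealed. At each stage, if no point is open, first declare
a new vertex of positive degree to be reached. Then reveal the mate of an open point.
If the mate belongs to a new vertex $w$, then $w$ is reached and the number of open
points changes by $d_w-2$. Otherwise it changes by $-2$. Let $Z_k$ be the sum of the
changes caused by the first $k$ revealed mates.

At most $2k$ vertices are reached by stage $k$. So the conditional mean of the $k$th
change is $(Q(\bd)+O(k))/m_k$, where $m_k\le rn$ is the number of possible mates. Put
$\gamma=\delta/(4r)$ and $k_1=\lfloor\eta n\rfloor$, with $\eta=\eta(r,\delta)>0$
small. For $k\le k_1$, this mean has the sign of $Q(\bd)$ and modulus at least
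$2\gamma$. The changes have modulus at most $r$. Put $k_0=\lceil C_0\log n\rceil$, with
$C_0=C_0(r,\delta)$ large. By the Azuma--Hoeffding inequality, with probability
$1-O(n^{-3})$,
\begin{equation}\label{drift}
\operatorname{sgn}(Q(\bd))\,Z_k\ge\gamma k\qquad\text{for all }k_0\le k\le k_1.
\end{equation}

(a) Start from a given vertex $v$ of positive degree. If its component has at least
$k_0$ edges, then $d_v+Z_{k_0}$ is the number of open points after stage $k_0$. But
\eqref{drift} makes this number negative. Now take a union bound over $v$.

(b) There are at least $Z_k$ open points after stage $k$. So under \eqref{drift}, every
component completed by stage $k_1$ has fewer than $k_0$ edges. The component $\cC$
being explored at stage $k_1$ has at least $\gamma k_1$ open points, and thus has size
$\Omega(n)$. Condition on these $k_1$ stages, and now explore from any vertex $v$ not
yet reached. Until this exploration meets $\cC$, each mate is an open point of $\cC$
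with probability at least $\gamma k_1/(rn)$. So the probability that $v$ lies in a
component other than $\cC$ with at least $k_0$ edges is at most
$(1-\gamma k_1/(rn))^{k_0}=O(n^{-3})$. Again take a union bound over $v$.
\end{proof}

\begin{theorem}[Hatami and Molloy \cite{HM}]\label{HM}
For all $\delta,b,\eta>0$ there is $C=C(r,\delta,b,\eta)$ such that the following holds
for large $n$. Suppose that $\bd$ is the degree sequence of a simple graph, that at
least $\delta n$ of its entries are at least $3$, and that $|Q(\bd)|\le bn^{2/3}$.
Then, with probability at least $1-\eta$, the largest component of a uniform simple
graph with degrees $\bd$ has size between $n^{2/3}/C$ and $Cn^{2/3}$.
\end{theorem}

This is Theorem 1.1 of \cite{HM}, applied after deleting the isolated vertices. Indeed,
$N\ge\delta n$ vertices remain, their degrees are bounded, and at most $(1-\delta)N$ of
them have degree 2. The two parameters of that theorem are
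$Q(\bd)/\sum_vd_v=O(N^{-1/3})$ and
$\sum_vd_v(d_v-2)^2/\sum_vd_v\in[\delta/r,r^2]$.

\begin{proof}[Proof of Theorem \ref{main}]
(i) Choose $\delta>0$ such that $f\ge2\delta$ on $[0,(1-\e)\theta^*]$. By Lemma
\ref{degrees}(ii), w.h.p.\ $Q(t)\ge\delta n$ for all $t\le(1-\e)\tc$. For each such
$t$, consider the event that $Q(t)\ge\delta n$ but $\net(t)$ fails the conclusion of
Lemma \ref{MR}(b). By Lemmas \ref{uniform} and \ref{MR}, together with
\eqref{transfer}, it has probability $O(n^{-2})$. Sum over the $O(n)$ values of $t$.

(ii) Let $t=\lceil(1+\e)\tc\rceil$. Since $f((1+\e)\theta^*)<0$, there is $\delta>0$
such that w.h.p.\ $Q(t)\le-\delta n$. As in (i), Lemma \ref{MR}(a) shows that w.h.p.\
$|C_1(t)|\le C\log n$. The bound persists at all later times, because the net only
loses edges.

(iii) Since $|C_1(t)|$ is non-increasing, it is enough to treat the first and the last
integer $t$ in the window. For either of them $f(t/n)=O(n^{-1/3})$, as $f$ is smooth
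and vanishes at $\theta^*$. By Lemma \ref{degrees}(i) there are constants $b,\delta>0$
such that w.h.p.
\[
|Q(t)|\le bn^{2/3}\qquad\text{and}\qquad M_r(t)\ge\delta n.
\]
Here $M_r(t)$ is the number of vertices of degree $r\ge3$ in $\net(t)$. Under $\Pr_0$,
condition on a history with these two properties. By Lemma \ref{uniform} and Theorem
\ref{HM}, the probability that $\net(t)$ is simple and
$|C_1(t)|\notin[n^{2/3}/C,\,Cn^{2/3}]$ is at most $\eta$. On $\cG$ the net is always
simple, so
\[
\Pr\bigl(|C_1(t)|\notin[n^{2/3}/C,\,Cn^{2/3}]\bigr)\le\frac{\eta}{\Pr_0(\cG)}+o(1).
\]
For a small enough constant $\eta$, this is at most $\e/3$ at each of the two times.
\end{proof}

\section{Non-backtracking random walk}

After its first step, a non-backtracking walk departs through a point chosen uniformly
from the $r-1$ points of its current vertex other than the one it arrived through. The
argument above also recovers the threshold for its vacant net
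\cite[Theorem 3(v)]{CFnet}.

\begin{theorem}
Theorem \ref{main} holds for the non-backtracking walk, with
\[
\theta^*=\frac{r(r-1)}{2(r-2)}\log(r-1).
\]
\end{theorem}

\begin{proof}
The departure points, which correspond to directed edges, form a doubly stochastic
Markov chain. So the walk from a uniform vertex is again stationary. Lubetzky and Sly
\cite{LS} proved that, on a uniform simple $r$-regular graph, w.h.p.\ this chain has
worst-case total variation mixing time $O(\log n)$. Use this property in place of the
eigenvalue bound in the definition of $\cG$. By submultiplicativity, the distance from
stationarity after $T$ steps is $e^{-\Omega(\log^2n)}$, which gives \eqref{mix}.

On the tree, the walk never returns to a vertex it has left. So the events $\cL_D$ are
empty, and the escape probabilities are $\rho=1$ and $\sigma_s=(r-s)/(r-1)$ for
$s\ge1$. Equation \eqref{diff} becomes
\[
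\alpha_2-\alpha_1=\frac{2(r-2)}{r(r-1)}=\frac{\log(r-1)}{\theta^*}.
\]
In Lemma \ref{uniform}, a history of length $t\ge1$ has probability
$(rn)^{-1}(r-1)^{1-t}$ under every pairing which contains its pairs. The rest of the
proof is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Abadi and B. Saussol, Hitting and returning to rare events for all
alpha-mixing processes, {\em Stochastic Process. Appl.} 121 (2011), 314--323.

\bibitem{B} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the
number of labelled regular graphs, {\em European J. Combin.} 1 (1980), 311--316.

\bibitem{Bor} C. Bordenave, A new proof of Friedman's second eigenvalue theorem and
its extension to random lifts, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020),
1393--1439.

\bibitem{CT} J. \v{C}ern\'y and A. Teixeira, Critical window for the vacant set left
by random walk on random regular graphs, {\em Random Structures Algorithms} 43 (2013),
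313--337.

\bibitem{CTW} J. \v{C}ern\'y, A. Teixeira and D. Windisch, Giant vacant component left
by a random walk in a random $d$-regular graph, {\em Ann. Inst. H. Poincar\'e Probab.
Statist.} 47 (2011), 929--968.

\bibitem{CFgiant} C. Cooper and A. Frieze, The cover time of the giant component of a
random graph, {\em Random Structures Algorithms} 32 (2008), 401--439.

\bibitem{CFset} C. Cooper and A. Frieze, Component structure of the vacant set induced
by a random walk on a random graph, {\em Random Structures Algorithms} 42 (2013),
135--158.

\bibitem{CFnet} C. Cooper and A. Frieze, Vacant sets and vacant nets: Component
structures induced by a random walk, {\em SIAM J. Discrete Math.} 30 (2016), 166--205.
Theorem numbers refer to arXiv:1404.4403.

\bibitem{F} J. Friedman, A proof of Alon's second eigenvalue conjecture and related
problems, {\em Mem. Amer. Math. Soc.} 195 (2008), no.~910.

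\bibitem{GS} A. Galves and B. Schmitt, Inequalities for hitting times in mixing
dynamical systems, {\em Random Comput. Dynam.} 5 (1997), 337--347.

\bibitem{HK} L. Hartung and A. Klippel, Second-order cover time of random regular
graphs, arXiv:2610.26363 (2026).

\bibitem{HM} H. Hatami and M. Molloy, The scaling window for a random graph with a
given degree sequence, {\em Random Structures Algorithms} 41 (2012), 99--123.

\bibitem{HLV} N. Haydn, Y. Lacroix and S. Vaienti, Hitting and return times in ergodic
dynamical systems, {\em Ann. Probab.} 33 (2005), 2043--2050.

\bibitem{LS} E. Lubetzky and A. Sly, Cutoff phenomena for random walks on random
regular graphs, {\em Duke Math. J.} 153 (2010), 475--510.

\bibitem{MQS} F. Manzo, M. Quattropani and E. Scoppola, A probabilistic proof of
Cooper \& Frieze's ``First Visit Time Lemma'', arXiv:2101.10748 (2021).

\bibitem{MR} M. Molloy and B. Reed, A critical point for random graphs with a given
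degree sequence, {\em Random Structures Algorithms} 6 (1995), 161--179.

\end{thebibliography}

\end{document}
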